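\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\rS}{\rho_{\mathrm S}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
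\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title{A short proof of efficient localization bounds\\ for multi-particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ quantum particles in a strong random potential on a graph of
polynomial growth, with a sub-exponentially decaying interaction. We give a short
proof of the localization theorem of Chulaevsky and Suhov: in the symmetrized
distance, (1) eigenfunction correlators decay sub-exponentially, and
(2) eigenfunctions decay exponentially. Both facts follow from one doubling
inequality for a fractional moment whose exponent decreases with the scale.
The correlator bound is uniform over all volumes, finite or infinite, that are
Cartesian products near the two configurations. The original statement allowed
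arbitrary sets of configurations; we prove that it is false in that generality.
\end{abstract}

\section{Introduction. The model and results}

Anderson localization for any fixed number of interacting lattice particles was
first proved by Chulaevsky and Suhov \cite{CS09}, by multi-scale analysis (MSA),
and by Aizenman and Warzel \cite{AW09}, by fractional moments. Klein and Nguyen
\cite{KN13} strengthened the first approach. Fauser and Warzel \cite{FW14} extended
the second to continuous space and to interactions of infinite range. The uniform
bounds given by these methods involve the Hausdorff distance between the sets of
occupied sites, which cannot tell $(a,a,b)$ from $(a,b,b)$.

This defect was removed by Chulaevsky and Suhov in \cite[Theorem 1.1]{CS14}. (We
refer throughout to the 2014 preprint.) For an interaction decaying like
$\e^{-r^\zeta}$, with any $\zeta>0$, their theorem gives sub-exponential decay of
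the eigenfunction correlators (EFCs) and exponential decay of the eigenfunctions
(EFs), both in the symmetrized distance. Its proof uses two multi-scale inductions,
two passages from fixed to variable energy, and a regularity theorem for conditional
sample means \cite{C13}. The later continuous version \cite{C14b,C14c} also has two
inductions. The shorter scheme in \cite{C12} assumes a finite range and gives weaker
EFC bounds. As explained in \cite{C14d}, fractional moments had given neither the
symmetrized distance for $N\ge3$ nor exponential decay of EFs for $\zeta<1$.

The present proof is simpler for two reasons.
\begin{itemize}
\item At scale $L$ we estimate the moment of order $L^{\kappa-1}$ of the Green
function (GF). A bound $\e^{-mL^\kappa}$ on this moment says that the GF is
\emph{exponentially} small outside an event of \emph{sub-exponentially} small
probability. Hence one induction serves both EFs and EFCs. Moreover, the exponent
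drops when $L$ doubles, so H\"older's inequality disposes of resonances. There is
no counting of singular balls and no expansion around them.
\item The distribution of the potential enters through one elementary inequality,
Lemma \ref{lem:shift}. It gives the Wegner bound and the passage to variable energy,
without conditional distributions of sample means.
\end{itemize}

One point of the statement has to be corrected. The EFC bound is asserted in
\cite{CS14} for every subset $\cV$ of the configuration space, but the argument in
\cite[Section 3.4]{CS14} treats only sets containing large balls around the two
configurations. We prove the bound for all those sets and for all product sets,
including the volumes $\Lambda^N$ of particles confined to a region $\Lambda$.
For arbitrary subsets the bound is false (Theorem \ref{thm:counter}).

Several ideas are borrowed. The induction on $N$ comes from \cite{CS09,AW09}.
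Doubling the scale, with clustered and spread configurations treated separately,
is due to Aizenman and Warzel \cite{AW09}. Separating subsystems by more than
$\ell^{1/\zeta}$ at scale $\ell$ is taken from \cite{CS14}. Shifting the potential
on a cluster with unequal occupation numbers is due to Chulaevsky \cite{C10}.
Counting intervals of singular energies follows \cite{C12,C14a,CS14}, with an energy
average going back to \cite{MS85}. That a Wegner bound controls fractional moments
is noted in \cite{EKTV}. The final deductions of (A) and (B) below are the standard
ones of \cite{GK01} and \cite{DK89}. All these steps are proved here. The only
result we quote, beyond basic spectral theory, is the RAGE theorem.

Section \ref{sec:EVC} contains the concentration bounds. Section \ref{sec:fixed}
contains the induction and the proof of assertion (A), and Section \ref{sec:EF} the
proof of assertion (B). The counterexample is in the Appendix and is not used
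elsewhere.

\subsection{The multi-particle Hamiltonian}

Let $\cZ$ be a connected graph with graph distance $\rd$, whose balls satisfy
\[
\sharp\cB(x,L)\le C_\cZ L^d,\qquad x\in\cZ,\ L\ge1 .
\]
Two configurations $\bx=(x_1,\dots,x_N)$ and $\by$ in $\cZ^N$ are adjacent if they
differ by moving one particle along one edge. Put
\[
\rho(\bx,\by)=\max_j\rd(x_j,y_j),\qquad
\rS(\bx,\by)=\min_\pi\rho(\bx,\pi\by),\qquad
\diam\bx=\max_{i,j}\rd(x_i,x_j),
\]
where $\pi$ runs over the permutations of the particles. A \emph{product set} is a
set $\Lambda_1\times\dots\times\Lambda_N$ with $\Lambda_j\subseteq\cZ$. The
$\rho$-ball $\cB(\bx,L)=\prod_j\cB(x_j,L)$ is an example. With $\Delta$ the graph
Laplacian of $\cZ^N$ and $g\in\RR$, the Hamiltonian is
\[
H=-\Delta+g\sum_{j}V(x_j)+\sum_{i<j}U(\rd(x_i,x_j)).
\]
For $\cV\subseteq\cZ^N$, let $H_\cV=\one_\cV H\one_\cV$, acting in $\ell^2(\cV)$.
Its spectrum is denoted by $\Sigma(H_\cV)$, and its EFC is
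\[
\Upsilon_\cV(\bx,\by)=\sup\big\{|\langle\one_\by,f(H_\cV)\one_\bx\rangle|:\
f\in C(\RR),\ \|f\|_\infty\le1\big\}\le1 .
\]

\subsection{The assumptions and results}

\noindent\textsf{(V)}: \emph{The variables $V(x)$, $x\in\cZ$, are IID, with a
compactly supported density $p$ such that $\int|p(v+t)-p(v)|\,dv\le C_V|t|$ for all
$t$.}

\smallskip
\noindent\textsf{(U)}: \emph{There are $\zeta,C_U>0$ such that
$|U(r)|\le C_U\e^{-r^\zeta}$ for all $r\ge0$.}

\smallskip
Condition \textsf{(V)} holds for every compactly supported density of bounded
variation. This includes the densities of \cite{CS14}, which are supported by a
bounded interval and have a bounded derivative on it. No lower bound on $p$ is
needed.

\begin{theorem}\label{thm:main}
Assume \textup{\textsf{(V)}} and \textup{\textsf{(U)}}, and let $N^*\ge2$. There is
$\kappa^*=\kappa^*(\zeta,N^*)\in(0,\zeta]$ such that for all
$\kappa\in(0,\kappa^*]$ and $m>0$ one can find $g_0,C<\infty$ for which the
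following holds whenever $1\le N\le N^*$ and $|g|\ge g_0$.

\smallskip\noindent
\textup{\textbf{(A)}} For every product set $\cV\subseteq\cZ^N$, finite or infinite,
and all $\bx,\by\in\cV$,
\begin{equation}\label{eq:A}
\EE\,\Upsilon_\cV(\bx,\by)\le C\e^{-m\rS(\bx,\by)^\kappa}.
\end{equation}
More generally, let $\cV\ni\bx,\by$ be any set, and let $0\le R\le\rS(\bx,\by)$ be
such that $\cV\cap\cB(\bx,R)$ and $\cV\cap\cB(\by,R)$ are product sets. Then
\begin{equation}\label{eq:Aloc}
\EE\,\Upsilon_\cV(\bx,\by)\le C\e^{-mR^\kappa}.
\end{equation}
\textup{\textbf{(B)}} Almost surely, $H$ has pure point spectrum, and for each of
its eigenfunctions $\psi$ there are $\hat\bx\in\cZ^N$ and $C_\psi<\infty$ with
\[
|\psi(\by)|\le C_\psi\,\e^{-m\rS(\by,\hat\bx)},\qquad\by\in\cZ^N .
\]
\end{theorem}

As $m$ is arbitrary, \eqref{eq:Aloc} gives \eqref{eq:A} for all sets containing the
balls around $\bx$ and $\by$ whose radius is a fixed fraction of $\rS(\bx,\by)$.
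This is the case argued in \cite{CS14}. The next result shows that, with no
condition on $\cV$, the bound \eqref{eq:A} fails for every $\kappa,m>0$, however
strong the disorder.

\begin{theorem}\label{thm:counter}
Let $\cZ=\ZZ^4$, $N=2$, $U=0$, and let the $V(x)$ be uniform on $[0,1]$. Fix
$g\ge2$ and $\epsilon\in(0,1)$. For every large integer $L$ there are a finite set
$\cV\subset\cZ^2$ and $\bx,\by\in\cV$, all nonrandom, such that
\[
\rS(\bx,\by)\ge L/3\qquad\text{and}\qquad
\EE\,\Upsilon_\cV(\bx,\by)\ge\e^{-L^\epsilon}.
\]
\end{theorem}

In Sections \ref{sec:EVC}--\ref{sec:EF} we assume, as we may, that $\zeta\le1$,
$m\ge1$ and $|g|\ge1$. The scales $L$ and $\ell$ are powers of $2$. Constants
$C,c>0$ and the meaning of ``large'' may depend on $\cZ,p,U,N,m,\kappa$, but never
on $g$, the energy or the volume. We fix an interval $I$ of length at most $C|g|$
which almost surely contains all the spectra $\Sigma(H_\cV)$.

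\section{Eigenvalue concentration bounds}\label{sec:EVC}

\subsection{The resolvent identity. Singular boxes}

For finite $\Lambda\subset\cZ^N$, let $G_\Lambda(E)=(H_\Lambda-E)^{-1}$. Its kernel
$G_\Lambda(\bx,\by;E)$ is symmetric, and we often omit $E$. We put
$\|G_\Lambda(E)\|=\infty$ for $E\in\Sigma(H_\Lambda)$.

Given $\cV\supseteq\Lambda$, let $\partial\Lambda$ be the set of adjacent pairs
$(\bu,\bv)$ with $\bu\in\Lambda$ and $\bv\in\cV\setminus\Lambda$. Suppose that
$(H_\cV-E)\psi=0$ on $\Lambda$ and $E\notin\Sigma(H_\Lambda)$. Moving the terms
from outside $\Lambda$ to the right-hand side and inverting $H_\Lambda-E$ gives
\begin{equation}\label{eq:GRE}
\psi(\bx)=\sum_{(\bu,\bv)\in\partial\Lambda}G_\Lambda(\bx,\bu;E)\,\psi(\bv),
\qquad\bx\in\Lambda .
\end{equation}

\begin{definition}
An $L$-box is a nonempty product set contained in a ball of radius $L$. An $L$-box
$\Lambda$ is $(E,m)$-nonsingular, or $(E,m)$-\textup{NS}, if
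$E\notin\Sigma(H_\Lambda)$ and
\[
|G_\Lambda(\bx,\by;E)|\le\e^{-mL}\quad\text{for all }\bx,\by\in\Lambda
\text{ with }\rho(\bx,\by)\ge L.
\]
Otherwise it is $(E,m)$-singular, or $(E,m)$-\textup{S}.
\end{definition}

For an $L$-box, $\sharp\Lambda$ and $\sharp\partial\Lambda$ are at most $CL^{Nd}$,
and $H_\Lambda$ depends only on the potential in $\Pi\Lambda:=\bigcup_j\Lambda_j$.
If $\Lambda=\cV\cap\cB(\bx,L)$ is an $(E,m)$-NS $L$-box, then \eqref{eq:GRE} yields
\begin{equation}\label{eq:step}
|\psi(\bx)|\le\e^{-mL}\sum_{(\bu,\bv)\in\partial\Lambda}|\psi(\bv)| .
\end{equation}

\begin{lemma}\label{lem:iterate}
Let $\ell$ be large, let $\cV\ni\bx$ be a product set, and let $(H_\cV-E)\psi=0$ on
$\cV\cap\cB(\bx,R+\ell)$. If the $\ell$-box $\cV\cap\cB(\bz,\ell)$ is
$(E,m)$-\textup{NS} for every $\bz\in\cV\cap\cB(\bx,R)$, then
$|\psi(\bx)|\le\e^{-mR/2}\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
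By \eqref{eq:step}, for each such $\bz$ there is $\bv\in\cV$ with
$\rho(\bz,\bv)\le\ell+1$ and $|\psi(\bz)|\le\e^{-m(\ell+1)/2}|\psi(\bv)|$. Starting
from $\bx$, we can apply this $\lfloor R/(\ell+1)\rfloor+1$ times.
\end{proof}

\subsection{One- and two-volume bounds}

\begin{lemma}\label{lem:shift}
For a finite nonempty $Q\subset\cZ$ and a Borel set $\cA$ of potentials,
\[
\PP\{V\in\cA\}^2\le C\,\sharp Q\cdot\EE\,\mes\{t\in[0,1]:\ V+t\one_Q\in\cA\}.
\]
\end{lemma}

\begin{proof}
Let $\mu\le1$ be the expectation on the right. Shifting one coordinate at a time
and using \textsf{(V)}, we get
$\PP\{V\in\cA\}\le\PP\{V+t\one_Q\in\cA\}+C_V\,t\,\sharp Q$. Averaging over
$t\in[0,h]$, where $0<h\le1$, gives $\PP\{V\in\cA\}\le\mu/h+C_V\,h\,\sharp Q$.
Take $h=(\mu/\sharp Q)^{1/2}$, or let $h\to0$ if $\mu=0$.
\end{proof}

\begin{theorem}\label{thm:W1}
For every $L$-box $\Lambda$ and all $E\in\RR$, $\lambda>0$, $0<s\le1/4$,
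\begin{align}
\PP\{\|G_\Lambda(E)\|\ge\lambda\}&\le CL^{Nd}(|g|\lambda)^{-1/2},\label{eq:W1}\\
\EE\,\|G_\Lambda(E)\|^s&\le(CL^{Nd})^{4s}|g|^{-s}.\label{eq:W1s}
\end{align}
\end{theorem}

\begin{proof}
Adding $t$ to the potential on $Q=\Pi\Lambda$ moves every eigenvalue by $Ngt$. The
values of $t$ for which some eigenvalue is within $1/\lambda$ of $E$ therefore have
measure at most $2\sharp\Lambda/(|g|\lambda)$, and Lemma \ref{lem:shift} gives
\eqref{eq:W1}. Integrating this tail bound gives \eqref{eq:W1s} for $s=1/4$.
Jensen's inequality gives it for smaller $s$.
\end{proof}

In particular, at a fixed energy all resolvents of boxes exist almost surely.

\begin{theorem}\label{thm:W2}
Let $\rS(\bx,\by)\ge4NL$, and let $\Lambda_\bx\subseteq\cB(\bx,L)$ and
$\Lambda_\by\subseteq\cB(\by,L)$ be $L$-boxes. Suppose that for every $E\in\RR$
each of them is $(E,m)$-\textup{S} with probability at most $\delta$. Then
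\[
\PP\{\exists E\in I:\ \Lambda_\bx\text{ and }\Lambda_\by
\text{ are both $(E,m)$-\textup{S}}\}\le CL^{2Nd}\sqrt\delta .
\]
\end{theorem}

\begin{proof}
Link two of the $2N$ labelled points $x_i,y_j$ when their distance is at most $2L$.
The resulting clusters have diameter less than $4NL$. If each cluster contained
equally many $x_i$'s and $y_j$'s, matching them would give $\rS(\bx,\by)<4NL$. So
some cluster contains $n_\bx$ of the former and $n_\by\ne n_\bx$ of the latter. Let
$Q$ be the union of the balls of radius $L$ around its points. The balls around the
other points miss $Q$. Hence adding $t\one_Q$ to $V$ adds the constants $n_\bx gt$
and $n_\by gt$ to $H_{\Lambda_\bx}$ and $H_{\Lambda_\by}$.

Let $I'$ be the closed $N|g|$-neighbourhood of $I$. Let $S_\bx,S_\by$ be the sets of
$E\in I'$ at which the respective boxes are $(E,m)$-S. By Fubini's theorem, each has
expected measure at most $C|g|\delta$. A GF of a box $\Lambda$ is a rational
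function of $E$, of degree at most $\sharp\Lambda$, vanishing at infinity. It thus
takes each of the values $\pm\e^{-mL}$ at most $\sharp\Lambda$ times. Consequently
$S_\bx$ and $S_\by$ are disjoint unions of at most $K=CL^{3Nd}$ intervals or points.
Summing over pairs of intervals, we see that their difference set satisfies
\[
\mes(S_\bx-S_\by)\le K(\mes S_\bx+\mes S_\by).
\]

Let $\cA$ be the set of potentials described in the theorem. It involves finitely
many coordinates and is the projection of a $\sigma$-compact set, so it is Borel.
If $V+t\one_Q\in\cA$ with $t\in[0,1]$, then $E-n_\bx gt\in S_\bx$ and
$E-n_\by gt\in S_\by$ for some $E\in I$. Hence $(n_\by-n_\bx)gt\in S_\bx-S_\by$.
The expected measure of such $t$ is at most $CK\delta$, and Lemma \ref{lem:shift}
completes the proof.
\end{proof}

\section{Fixed- and variable-energy estimates}\label{sec:fixed}

Put $\kappa_N=\frac12(\zeta/4)^{N-1}$. The main estimate is the following.

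\begin{theorem}\label{thm:fixed}
For all $N\ge1$ and $m\ge1$ there are $L_0$ and $g_0$ such that, for $L\ge L_0$,
$|g|\ge g_0$, $E\in\RR$ and every $L$-box $\Lambda\subset\cZ^N$,
\[
\PP\{\Lambda\text{ is $(E,m)$-\textup{S}}\}\le\e^{-L^{\kappa_N}}.
\]
\end{theorem}

We use induction on $N$. In the next two subsections we assume the theorem for all
smaller numbers of particles and all $m$. For $N=1$ nothing is assumed.

\subsection{The GFs in weakly interactive boxes}

\begin{lemma}\label{lem:WI}
Let $N\ge2$ and $m\ge1$, and let $\ell$ and $|g|$ be large. If
$\diam\bz\ge\ell^{2/\zeta}$, then for every $E$ and every $\ell$-box
$\Lambda\subseteq\cB(\bz,\ell)$,
\[
\PP\{\Lambda\text{ is $(E,m)$-\textup{S}}\}\le\exp(-\tfrac12\ell^{\kappa_{N-1}}).
\]
\end{lemma}

\begin{proof}
The particles of $\bz$ split into two nonempty groups at distance at least
$(\diam\bz)/N$. Otherwise any two particles could be joined by fewer than $N$ steps
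shorter than this. Accordingly $\Lambda=\Lambda'\times\Lambda''$, with
$\rd(\Pi\Lambda',\Pi\Lambda'')\ge\ell^{2/\zeta}/(2N)$. By \textsf{(U)},
\[
H_\Lambda=H^0+W,\qquad
H^0=H_{\Lambda'}\otimes1+1\otimes H_{\Lambda''},\qquad
\|W\|\le C\e^{-c\ell^2}.
\]
The operators $H_{\Lambda'}$ and $H_{\Lambda''}$ are independent. Condition on one
and apply the induction hypothesis to the other. Together with \eqref{eq:W1}, this
shows that outside an event of probability
$C\ell^{Nd}(\e^{-\ell^{\kappa_{N-1}}}+\e^{-\ell/2})$:
\begin{itemize}
\item $\Lambda'$ is $(E-\mu,2m)$-NS for all $\mu\in\Sigma(H_{\Lambda''})$, and the
same holds with $\Lambda'$ and $\Lambda''$ exchanged;
\item $\|G_\Lambda(E)\|\le\e^\ell$.
\end{itemize}
We check that $\Lambda$ is then $(E,m)$-NS. Let $\rho(\bx,\by)\ge\ell$, say with
$\rho(\bx',\by')\ge\ell$. Expand $G^0=(H^0-E)^{-1}$ in real orthonormal
eigenvectors $\phi_b$ of $H_{\Lambda''}$, with eigenvalues $\mu_b$. By the
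Cauchy--Schwarz inequality,
\[
|G^0(\bx,\by)|=\Big|\sum_b\phi_b(\bx'')\phi_b(\by'')\,
G_{\Lambda'}(\bx',\by';E-\mu_b)\Big|\le\e^{-2m\ell}.
\]
The Neumann series gives $\|G_\Lambda-G^0\|\le2\e^{2\ell}\|W\|\le\e^{-2m\ell}$.
Hence $|G_\Lambda(\bx,\by)|\le\e^{-m\ell}$.
\end{proof}

\subsection{Scaling the GFs. The induction}

In this subsection $\kappa=\kappa_N\le1/2$ and $s_L=L^{\kappa-1}$. Since
$s_L\ln L\to0$, the bound \eqref{eq:W1s} implies that for large $L$ and any $L$-box
$\Lambda$,
\begin{equation}\label{eq:apriori}
\EE\,\|G_\Lambda(E)\|^s\le2|g|^{-s}\le2,\qquad0<s\le4s_L .
\end{equation}

\begin{definition}
Configurations $\bx,\by$ are $L$-distant if
\[
\rho(\bx,\by)\ge L/2\qquad\text{and}\qquad\max_{i,j}\rd(x_i,y_j)\ge L-2 .
\]
We denote by $a(L)$ the supremum of $\EE\,|G_\Lambda(\bx,\by;E)|^{s_L}$ over all
$E\in\RR$, all $L$-boxes $\Lambda\subset\cZ^N$ and all $L$-distant
$\bx,\by\in\Lambda$.
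\end{definition}

\begin{lemma}\label{lem:double}
Let $m\ge1$. If $L$ and $|g|$ are large, then
\begin{equation}\label{eq:double}
a(2L)\le C\big(L^{Nd}a(L)\big)^{2^\kappa}+3\e^{-2m(2L)^\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $E$, a $2L$-box $\Lambda$ and a $2L$-distant pair $\bx,\by\in\Lambda$. Write
$s=s_{2L}=\theta s_L$, where $\theta=2^{\kappa-1}<3/4$.

\smallskip\noindent
\textbf{Case 1: $\diam\bx\le L/4$ and $\diam\by\le L/4$.} This is the only case when
$N=1$. Choose $i,j$ with $\rd(x_i,y_j)\ge2L-2$, and consider the $L$-boxes
\[
\Lambda_\bx=\Lambda\cap\cB(x_i,L-2)^N\ni\bx,\qquad
\Lambda_\by=\Lambda\cap\cB(y_j,L-2)^N\ni\by .
\]
The two single-particle balls are disjoint. Hence, with boundaries taken in
$\Lambda$, the variables
\[
X=\sum_{(\bu,\bv)\in\partial\Lambda_\bx}|G_{\Lambda_\bx}(\bx,\bu)|,\qquad
Y=\sum_{(\bu,\bv)\in\partial\Lambda_\by}|G_{\Lambda_\by}(\by,\bu)|
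\]
are independent.

Along an edge $(\bu,\bv)\in\partial\Lambda_\bx$, some particle moves from distance
$L-2$ to distance $L-1$ from $x_i$. This has two consequences. First,
$\rho(\bx,\bu)\ge L-2-L/4\ge L/2$, so $\bx$ and $\bu$ are $L$-distant. Thus
$\EE X^{s_L}\le CL^{Nd}a(L)$, and likewise for $Y$. Second,
$\bv\notin\Lambda_\by$. We may therefore apply \eqref{eq:GRE} to
$G_\Lambda(\cdot,\by)$ in $\Lambda_\bx$, and then to each $G_\Lambda(\bv,\cdot)$ in
$\Lambda_\by$. This gives
\[
|G_\Lambda(\bx,\by)|\le XY\,\|G_\Lambda\| .
\]
By H\"older's inequality, independence and \eqref{eq:apriori},
\[
\EE\,|G_\Lambda(\bx,\by)|^s\le
\big(\EE X^{s_L}\,\EE Y^{s_L}\big)^\theta
\big(\EE\,\|G_\Lambda\|^{s/(1-\theta)}\big)^{1-\theta}
\le2\big(CL^{Nd}a(L)\big)^{2^\kappa}.
\]

\noindent
\textbf{Case 2: one of the diameters, say $\diam\bx$, exceeds $L/4$.} Let $\ell$ be
the largest power of $2$ with $\ell^{2/\zeta}\le L/8$. Then
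$\ell^{\kappa_{N-1}}\ge cL^{2\kappa}$, and every $\bz\in\cB(\bx,L/16)$ has
$\diam\bz\ge\ell^{2/\zeta}$. By Lemma \ref{lem:WI}, outside an event $\cA$ of
probability at most $\e^{-cL^{2\kappa}}$, all the $\ell$-boxes
$\Lambda\cap\cB(\bz,\ell)$ with $\bz\in\Lambda\cap\cB(\bx,L/16)$ are $(E,128m)$-NS.

Since $\rho(\bx,\by)\ge L>L/16+\ell$, Lemma \ref{lem:iterate} applies to
$\psi=G_\Lambda(\cdot,\by)$. It gives
$|G_\Lambda(\bx,\by)|\le\e^{-4mL}\|G_\Lambda\|$ outside $\cA$. Using
$2Ls=(2L)^\kappa$ and \eqref{eq:apriori}, we obtain
\[
\EE\,|G_\Lambda(\bx,\by)|^s\le
\e^{-4mLs}\,\EE\,\|G_\Lambda\|^s+\big(\PP(\cA)\,\EE\,\|G_\Lambda\|^{2s}\big)^{1/2}
\le3\e^{-2m(2L)^\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Choose $B>2Nd$ with $2^\kappa(B-Nd)>B$, and consider the bound
\begin{equation}\label{eq:claim}
a(L)\le L^{-B}\e^{-mL^\kappa}.
\end{equation}
If it holds at scale $L$, then \eqref{eq:double} gives
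\[
a(2L)\le\big(CL^{-2^\kappa(B-Nd)}+3\e^{-m(2L)^\kappa}\big)\,\e^{-m(2L)^\kappa}.
\]
The bracket is at most $(2L)^{-B}$ for all $L\ge L_0$, with $L_0$ independent of
$g$. By \eqref{eq:apriori}, $a(L_0)\le2|g|^{-s_{L_0}}$. So for large $|g|$ the bound
\eqref{eq:claim} holds at $L_0$, and hence at all larger scales.

A pair with $\rho(\bx,\by)\ge L$ is $L$-distant. For such a pair in an $L$-box,
Markov's inequality gives
\[
\PP\{|G_\Lambda(\bx,\by)|>\e^{-(m-1)L}\}\le\e^{(m-1)L^\kappa}a(L)
\le L^{-B}\e^{-L^\kappa}.
\]
There are at most $CL^{2Nd}\le L^B$ pairs. This proves the theorem with $m-1$ in
place of $m$, and $m$ was arbitrary.
\end{proof}

\subsection{Variable energy. Strong dynamical localization}

Theorems \ref{thm:W2} and \ref{thm:fixed} combine to give the following.

\begin{corollary}\label{cor:two}
Let $m\ge1$, and let $L$ and $|g|$ be large. If $\rS(\bx,\by)\ge4NL$, then for any
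$L$-boxes $\Lambda_\bx\subseteq\cB(\bx,L)$ and $\Lambda_\by\subseteq\cB(\by,L)$,
\[
\PP\{\exists E\in I:\ \Lambda_\bx\text{ and }\Lambda_\by
\text{ are both $(E,m)$-\textup{S}}\}\le\exp(-\tfrac13L^{\kappa_N}).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(A)}]
Put $\kappa^*=\kappa_{N^*}/2$. It suffices to prove \eqref{eq:Aloc}, and since
$\Upsilon_\cV\le1$ we may take $R$ large. Choose $L$ with $R/(8N)<L\le R/(4N)$. Then
$\Lambda_\bx=\cV\cap\cB(\bx,L)$ and $\Lambda_\by=\cV\cap\cB(\by,L)$ are $L$-boxes.
Suppose that the event in Corollary \ref{cor:two}, with $m=1$, does not occur.

Let $\cV$ be finite, and let $\{\psi_k\}$ be an orthonormal eigenbasis of $H_\cV$.
At each eigenvalue one of the two boxes is nonsingular, so \eqref{eq:step} gives
\[
|\psi_k(\bx)\psi_k(\by)|\le\e^{-L}\Big(
\sum_{(\bu,\bv)\in\partial\Lambda_\bx}|\psi_k(\bv)\psi_k(\by)|
+\sum_{(\bu,\bv)\in\partial\Lambda_\by}|\psi_k(\bx)\psi_k(\bv)|\Big).
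\]
Sum over $k$ and use $\sum_k|\psi_k(\bv)\psi_k(\bz)|\le1$. This shows that
$\Upsilon_\cV(\bx,\by)\le CL^{Nd}\e^{-L}$.

The same bound holds for infinite $\cV$. Indeed, the sets
$\cV_n=\cV\cap\cB(\bx,n)$ give the same two boxes for all large $n$, and
$f(H_{\cV_n})\one_\bx\to f(H_\cV)\one_\bx$ for continuous $f$, by polynomial
approximation. In either case, since $\kappa<\kappa_N$,
\[
\EE\,\Upsilon_\cV(\bx,\by)\le CL^{Nd}\e^{-L}+\exp(-\tfrac13L^{\kappa_N})
\le C\e^{-mR^\kappa}.\qedhere
\]
\end{proof}

\section{Exponential decay of eigenfunctions}\label{sec:EF}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(B)}]
Let $P_{\rm c}$ be the projection onto the continuous subspace of $H$. The RAGE
theorem \cite[Chapter 2]{AW15} states that
\[
\|P_{\rm c}\one_\bx\|^2=\lim_{R\to\infty}\lim_{T\to\infty}\frac1T\int_0^T
\sum_{\by\notin\cB(\bx,R)}|\langle\one_\by,\e^{-\ii tH}\one_\bx\rangle|^2\,dt .
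\]
By (A) and polynomial growth, almost surely
$\sum_\by\Upsilon_{\cZ^N}(\bx,\by)<\infty$ for all $\bx$. Hence $P_{\rm c}=0$.

Now apply Corollary \ref{cor:two}, with $4m$ in place of $m$, and the
Borel--Cantelli lemma. Almost surely, for every $\bx$, all sufficiently large $L$
have the following property: if $E\in I$ and $4NL\le\rS(\bx,\bz)\le L^2$, then one
of the balls $\cB(\bx,L)$, $\cB(\bz,L)$ is $(E,4m)$-NS.

Let $H\psi=E\psi$ with $\|\psi\|_2=1$, and choose $\hat\bx$ with
$\psi(\hat\bx)\ne0$. By \eqref{eq:step}, the ball $\cB(\hat\bx,L)$ is $(E,4m)$-S for
all sufficiently large $L$. Given $\by$ with $R=\rS(\by,\hat\bx)$ sufficiently
large, choose $L\in[2\sqrt R,4\sqrt R)$. Every $\bz\in\cB(\by,R/2)$ satisfies
\[
4NL\le R/2\le\rS(\hat\bx,\bz)\le3R/2\le L^2,
\]
so $\cB(\bz,L)$ is $(E,4m)$-NS. Lemma \ref{lem:iterate} gives
$|\psi(\by)|\le\e^{-mR}$. The constant $C_\psi$ takes care of the remaining $\by$.
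\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:counter}}

A non-product volume can tie two distant particles together. We let particle 2 run
around a small torus, on which the potential can be prescribed at little cost in
probability. Through the tie, this potential becomes a slowly moving well that
carries particle 1 over a distance $L$. The mechanism resembles Thouless's adiabatic
pump \cite{T83}, and Step 3 is the usual WKB construction.

Constants may now depend on $g$ and $\epsilon$. The symbol $O(L^{-\infty})$ denotes
a quantity smaller than any power of $1/L$. Put
\[
M=\lceil L^{\epsilon/2}\rceil,\qquad r=\lceil(\ln L)^{2/3}\rceil,\qquad
q=\lceil(\ln L)^2\rceil .
\]

\noindent
\textbf{Step 1. The volume and a rare event.} For $0\le j<L$ let
\[
\Gamma_j=\{(a,b,z)\in\ZZ^3:\ b-a\in\{0,1\},\ |b-j|\le q,\ 1\le z\le r\}.
\]
As an induced subgraph of $\ZZ^3$, this is a planar rectangle with coordinates
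$(a+b,z)$. Let $\mathcal T\subset\ZZ^4$ consist of the points $(t,a,b,z)$ with
$0\le t<ML$ and $(a,b,z)\in\Gamma_{\lfloor t/M\rfloor}$. Its subsets with fixed $t$
are called slices.

Let $\sigma_n:\ZZ\to\ZZ^2$ be the $4n$-periodic walk around the boundary of
$[0,n]^2$, which is an induced cycle for $n\ge2$. Define $\cV$ as the image of
$\mathcal T$ under
\[
x_1=(a,-z,0,0),\qquad x_2=(\sigma_{qM}(t),\sigma_q(b)).
\]
If two images are equal or adjacent, then $|a-a'|\le1$, hence $|b-b'|\le2$ and
$|t-t'|\le(2q+3)M$. These differences are too small to wrap around the cycles. So
the map is an isomorphism of induced subgraphs, and we identify $\cV$ with
$\mathcal T$. The two particles visit disjoint sets of sites.

Fix a smooth $\chi:\RR\to[0,1]$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on
$[\frac23,\infty)$, and put $w(s,b)=\chi(|b-s|-r)$. On $\cV$ we have
$|b-t/M|\le q+1$, while $x_2$ determines $b-t/M$ modulo $4q$. Thus $w(t/M,b)$ is a
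function of $x_2$ alone. Consider two independent events.
\begin{itemize}
\item $\Omega_1$: everywhere on $\cV$, $|gV(x_2)-w(t/M,b)|\le L^{-10}$.
\item $\Omega_2$: for each $j$, the part $|b-j|<r$ of $\Gamma_j$ contains a
$20\times20$ square on which $gV(x_1)\le1/20$.
\end{itemize}
The torus has $16q^2M$ sites, so $\PP(\Omega_1)\ge(gL^{10})^{-16q^2M}$. For each $j$
there are at least $cr^2$ independent candidate squares, so
$\PP(\Omega_2)\ge1-L\e^{-cr^2}\to1$. Hence
\begin{equation}\label{eq:rare}
\PP(\Omega_1\cap\Omega_2)\ge\exp(-L^{\epsilon/2+o(1)}).
\end{equation}
We work on $\Omega_1\cap\Omega_2$. All estimates below are uniform on this event.

\medskip\noindent
\textbf{Step 2. Ground states of the slices.} Let $A_j$ be the adjacency matrix of
$\Gamma_j$, and put
\[
h_j(s)=4-A_j+gV(x_1)+w(s,b),\qquad j-\tfrac13\le s\le j+\tfrac43 .
\]
This family is constant on the two \emph{end zones} $|s-j|\le\frac13$ and
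$|s-j-1|\le\frac13$. Up to a diagonal error of norm at most $L^{-10}$, the operator
$H_\cV-12$ acts on the slice $t$ as
\[
-\Psi(t+1)-\Psi(t-1)+h_j(t/M)\Psi(t),\qquad j=\lfloor t/M\rfloor,
\]
where $\Psi(t\pm1)$ are extended by zero and restricted to $\Gamma_j$.

Let $\varphi(s)>0$ be the normalized ground state of $h=h_j(s)$, with eigenvalue
$\lambda(s)$. Testing on the square given by $\Omega_2$, we find
\[
0\le\lambda\le4-4\cos(\pi/21)+1/20\le1/10 .
\]
Outside the well $\mathcal W=\{|b-j|\le r+1\}$ we have $w=1$. There the eigenvalue
equation gives $\varphi(\xi)\le\frac56\max_{\xi'\sim\xi}\varphi(\xi')$, whence
\begin{equation}\label{eq:tail}
\varphi(\xi)\le(5/6)^{\dist(\xi,\mathcal W)}.
\end{equation}

We claim that the gap $\gamma$ above $\lambda$ satisfies
\begin{equation}\label{eq:gap}
\gamma\ge\e^{-Cr}=L^{-o(1)}.
\end{equation}
Assume $\gamma\le1/10$, and let $\varphi_1\perp\varphi$ be a real normalized
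eigenvector with eigenvalue $\lambda+\gamma$. Since $h\ge\one_{\mathcal W^c}$, every
vector in the span of $\varphi,\varphi_1$ has at least $4/5$ of its squared norm in
$\mathcal W$. The eigenvalue equation also gives
$\varphi(\xi')\le(5+g)\varphi(\xi)$ for neighbours, so $\varphi\ge\e^{-Cr}$ on
$\mathcal W$. For $f=\varphi_1/\varphi$, summation by parts gives
\[
\gamma=\sum_{\text{edges }\{\xi,\xi'\}}\varphi(\xi)\varphi(\xi')
\big(f(\xi)-f(\xi')\big)^2 .
\]
Fix $\xi_0\in\mathcal W$. It follows that $|f-f(\xi_0)|\le\e^{Cr}\sqrt\gamma$ on
$\mathcal W$. Hence $\varphi_1-f(\xi_0)\varphi$, whose norm is at least $1$, has
squared norm at most $\e^{2Cr}\gamma$ in $\mathcal W$. This proves \eqref{eq:gap}.

Call a function of $s$ \emph{tame} if it and each fixed derivative have norm at most
$L^{o(1)}$. By \eqref{eq:gap} and the Riesz formula, the ground state projection $P$
is tame. So are $\varphi$ (as $\varphi'=P'\varphi$), $\lambda$, and the reduced
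resolvent $\mathcal R=(h-\lambda+P)^{-1}-P$.

Finally, $h_j(j+1)$ and $h_{j+1}(j+1)$ are restrictions of the same operator. By
\eqref{eq:tail}, cutting either ground state down to $\Gamma_j\cap\Gamma_{j+1}$
changes it by $O(L^{-\infty})$. Using each as a trial vector for the other operator,
we see that the two eigenvalues differ by $O(L^{-\infty})$. By \eqref{eq:gap} and
positivity, so do the two ground states.

\medskip\noindent
\textbf{Step 3. An approximate solution that does not decay.} As
$\sharp\cV=o(L^2)$, we can choose $E\in[0,1]$, depending on the potential, with
\begin{equation}\label{eq:E}
\dist(E+12,\Sigma(H_\cV))\ge L^{-2}.
\end{equation}
Fix $j$. Define the tame function $k(s)\in[\pi/3,2\pi/3]$ by $2\cos k=\lambda-E$,
and let $S(s)=\int_j^sk$. For a tame $u$ with values in $\ell^2(\Gamma_j)$, put
$\psi_j(t)=\e^{\ii MS(s)}u(s)$, where $s=t/M$. With $K=\lceil22/\epsilon\rceil$,
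Taylor's formula in $1/M$ gives, for $jM\le t\le(j+1)M$,
\begin{multline}\label{eq:WKB}
-\psi_j(t+1)-\psi_j(t-1)+(h-E)\psi_j(t)\\
=\e^{\ii MS(s)}\Big[(h-\lambda)u+\sum_{l=1}^KM^{-l}D_lu\Big]+O(L^{-10}).
\end{multline}
The Taylor coefficients $D_l$, $l\ge1$, are scalar differential operators in $s$
with tame coefficients. They annihilate constants on the end zones, and
\[
D_1u=-2\ii\sqrt{\sin k}\,\big(\sqrt{\sin k}\;u\big)' .
\]
Take $u=\sum_{n=0}^KM^{-n}u_n$, where, recursively,
\[
u_n=-\mathcal RF_n+\frac{\alpha_n\varphi}{\sqrt{\sin k}},\qquad
F_n=\sum_{l=1}^nD_lu_{n-l}.
\]
The scalar function $\alpha_n$ is chosen so that $F_{n+1}\perp\varphi$. Since
$\langle\varphi,\varphi'\rangle=0$, its contribution to
$\langle\varphi,F_{n+1}\rangle$ is $-2\ii\sqrt{\sin k}\,\alpha_n'$. So this
condition prescribes $\alpha_n'$ in terms of $u_0,\dots,u_{n-1}$. We take
$\alpha_0=1$, and $\alpha_n(j)=0$ for $n\ge1$.

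By induction, $u_n$ is tame, $(h-\lambda)u_n=-F_n$, and on each end zone $F_n=0$ and
$\alpha_n$ is constant. Thus \eqref{eq:WKB} is $O(L^{-10})$, and
$\|\psi_j(t)\|=(\sin k)^{-1/2}+o(1)$. On the left and right end zones, respectively,
\[
\psi_j(t)=\frac{\e^{\ii k(t-jM)}\varphi}{\sqrt{\sin k}},\qquad
\psi_j(t)=\tau_j\,\frac{\e^{\ii k(t-(j+1)M)}\varphi}{\sqrt{\sin k}},
\]
for some $\tau_j\in\mathbb C$. The current
$\operatorname{Im}\langle\psi_j(t),\psi_j(t+1)\rangle$ equals $1$ on the left and
$|\tau_j|^2$ on the right. Since $h$ is self-adjoint and \eqref{eq:WKB} is
$O(L^{-10})$, the current changes by $O(L^{-10})$ at each step. Hence
$|\tau_j|=1+O(L^{-9})$.

Define $\Psi(t)=\tau_0\cdots\tau_{j-1}\psi_j(t)$ for $\lfloor t/M\rfloor=j$. Then
$c\le\|\Psi(t)\|\le C$ for all $t$. By the last paragraph of Step 2, consecutive
pieces agree up to $O(L^{-\infty})$ on the two slices at their junction. Therefore
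$\Phi=(H_\cV-12-E)\Psi$ has norm $O(1)$ on the first and last slices, and
$O(L^{-10})$ on every other slice.

\medskip\noindent
\textbf{Step 4. Conclusion.} We have $\Psi=G\Phi$ with $G=G_\cV(E+12)$. By
\eqref{eq:E}, $\|G\|\le L^2$ and $|G(\bx,\by)|\le L^2\Upsilon_\cV(\bx,\by)$. Let
$\bx$ run over the slice $t_0=M\lfloor L/2\rfloor$, and $\by$ over the first and
last slices. On $\Omega_1\cap\Omega_2$,
\[
c\le\|\Psi(t_0)\|\le CL^2\sum_{\bx,\by}\Upsilon_\cV(\bx,\by)+O(L^{-7}).
\]
The sum has $L^{o(1)}$ terms. Taking expectations and using \eqref{eq:rare}, we find
a nonrandom pair with
\[
\EE\,\Upsilon_\cV(\bx,\by)\ge L^{-3}\,\PP(\Omega_1\cap\Omega_2)\ge\e^{-L^\epsilon}.
\]
The first coordinate of $x_1$ is $L/2+o(L)$, while that of each of $y_1,y_2$ is
$o(L)$ or $L+o(L)$. Hence $\rS(\bx,\by)\ge L/3$. \qed

\end{document}
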